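# A short proof of the graphop mean-field limit for Kuramoto-type models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gkogkas and Kuehn proved that Kuramoto-type networks obtained by discretising a graphop converge to a Vlasov equation. Their proof rests on the mean-field theorem for graphons and on a continuity theory for the limit equation. We give a direct and self-contained proof. One Gronwall estimate, used twice, gives both well-posedness and convergence. No earlier mean-field theorem is used, and the hypotheses of continuity, symmetry and group structure turn out to be unnecessary.

## 1. The theorem

### Setting

Fix $T>0$. Let $\mathbb T=\mathbb R/2\pi\mathbb Z$ carry the arc distance, and let $D:\mathbb T\to[-1,1]$ be 1-Lipschitz. We take the coupling constant $C>0$ of [GK] to be 1, which amounts to replacing $T$ by $CT$. On the set $\mathcal P$ of probability measures on $\mathbb T$ put
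$$d_1(\alpha,\beta)=\sup\Big\{\int f\,d(\alpha-\beta): f \text{ is 1-Lipschitz}\Big\}\le\pi .$$
This distance metrises weak convergence and dominates the bounded Lipschitz distance $d_{BL}$ of [GK], in which $f$ must also take values in $[0,1]$.

**Operators.** Let $(\Omega,m)$ be a probability space. Consider an operator $Af(x)=\int f(y)\,a_x(dy)$, where $(a_x)$ is a measurable family of positive measures. Call $A$ *admissible* if
$$A1\le1\ \text{ a.e.},\qquad \int Af\,dm\le\int f\,dm\quad\text{for all measurable } f\ge0. \tag{1}$$
Products of admissible operators are admissible. A function $W\ge0$ on $\Omega^2$ is an *admissible kernel* if $A_Wf(x)=\int W(x,y)f(y)\,dm(y)$ is admissible.

The graphops of [BS] considered in [GK] are self-adjoint operators of this form with $a_x(\Omega)\le1$. They are admissible, because $\int Af\,dm=\int f\,A1\,dm$.

**The Vlasov equation.** Given a measurable family $\nu_0^x\in\mathcal P$, the limit equation is
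$$\partial_t\nu^x_t+\partial_u\big(V^x\nu^x_t\big)=0,\qquad V^x(t,u)=\int_\Omega\int_{\mathbb T}D(z-u)\,\nu^y_t(dz)\,a_x(dy). \tag{2}$$
A *solution* is a measurable map $x\mapsto\nu^x\in C([0,T];\mathcal P)$ that satisfies (2) weakly, with initial value $\nu_0^x$, for a.e. $x$. The weak form is written out in (6) below.

**The network.** For each $n$ let $\Omega^n_1,\dots,\Omega^n_n$ partition $\Omega$ into *$n$-cells* of measure $1/n$, with $\Omega^{nM}_{(i-1)M+l}\subset\Omega^n_i$ for $1\le l\le M$. Let $P_n$ denote averaging over the $n$-cells. We require
$$P_nf\to f\ \text{ in } L^1(m)\quad\text{for every } f\in L^1(m). \tag{P}$$
Write $W_n$ for the step kernel obtained by averaging $W$ over the sets $\Omega^n_i\times\Omega^n_j$, and $W_n(i,j)$ for its values. If $W$ is admissible then so is $W_n$, since $A_{W_n}=P_nA_WP_n$.

For $N=nM$, the network built from $W$ and its local empirical measures are
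$$\dot u_i=\frac1N\sum_{j=1}^N W_N(i,j)\,D(u_j-u_i),\qquad \mu^x_t=\frac1M\sum_{l=1}^M\delta_{u_{(i-1)M+l}(t)}\quad(x\in\Omega^n_i). \tag{3}$$
The initial phases are *sampled* if $u_{(i-1)M+l}(0)=\xi^n_{i,l}$, where for each $n$ and $i$ the sequence $(\xi^n_{i,l})_{l\ge1}$ is i.i.d. with law $n\int_{\Omega^n_i}\nu^x_0\,dm(x)$.

> **Theorem.** Assume (P). Let $A$ be admissible, and let $W^K$ be admissible kernels such that $A_{W^K}f\to Af$ in $L^1(m)$ for every $f\in L^1(m)$.
>
> **(a)** Equation (2) has a solution $\nu$, unique up to $m$-null sets. If the $\nu^x_0$ have densities, so do the $\nu^x_t$.
>
> **(b)** Let $\mu$ be given by (3) with $W=W^K$ and sampled initial phases. For every $\varepsilon>0$ there is $K_1$, and for every $K\ge K_1$ there is $N_1$, such that for every $n\ge N_1$, almost surely,
> $$\int_\Omega\sup_{t\le T}d_1(\mu^x_t,\nu^x_t)\,dm(x)<\varepsilon\quad\text{for all sufficiently large } M.$$

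### Previous results

The main theorem of Gkogkas and Kuehn [GK, Theorem 5.1] is statement (b) for the smaller error $\sup_t\int d_{BL}(\mu_t^x,\nu_t^x)\,dm$, in the following special case:

- $\Omega$ is a compact metrisable abelian group with Haar measure $m$.
- $A$ is a graphop with $a_x(\Omega)\le1$. It is bounded from $L^1$ to some $L^q$ and maps continuous functions to continuous functions.
- $A_{W^K}=S_KAS_K$, where $S_K$ is convolution with a positive symmetric summability kernel.
- $\nu_0^x$ has a density $\rho^0(u,x)$ that is continuous in $x$.

Section 5 checks that this case satisfies our hypotheses. The statement in [GK] leaves two points implicit: condition (P), and the dependence of the threshold for $M$ on the sample. Section 5 also shows that the statement is false without either of them.

The proof in [GK] has five stages. It solves (2) in a space of families of measures whose metric is a supremum over all graphops. It propagates continuity in $x$. It proves that solutions are stable under a new notion of graphop convergence. It shows that $S_KAS_K\to A$ in that sense. Finally, it obtains the particle limit from the graphon theorem of Kaliuzhnyi-Verbovetskyi and Medvedev [KM], which extends Neunzert's method [Ne].

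Later work treats related statements.

- Kuehn and Xu [KX] remove the group structure and symmetry, for their own discretisation, assuming that $x\mapsto a_x$ is continuous.
- Chaintron and Diez [CD] give a concise abstract fixed-point argument in the style of Tanaka. Its application to networks needs continuity in the vertex label.
- Jabin, Poyato and Soler [JPS] need no such continuity and treat much more general matrices. Using observables indexed by trees, they obtain a subsequential limit of the global empirical measure.
- Sclosa and Tanzi [ST] show that action convergence of graphs passes to the dynamics, in the sense of convergence of the sets of all trajectory laws.

I know of no shorter proof of [GK, Theorem 5.1] in the literature than the original one together with [KM].

### What is new

The contribution is the proof, which rests on two choices.

1. The unknown is the velocity field, in an ordinary vector-valued $L^1$ space. Admissible operators are contractions there. One estimate then makes the fixed-point map a $\frac12$-contraction and also bounds the network error by half of itself plus small terms.
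2. The network is compared directly with the solution for $A$. The difference $A_{W^K}-A$ therefore acts on one fixed function, and strong convergence in $L^1$ suffices.

This removes the graphon theorem, the intermediate Vlasov equations, the special metric, the regularity theory in $x$ and the new notion of convergence. The weaker hypotheses and the explicit bound (8) come at no extra cost.

The tools are classical. Comparing particles with characteristics of the limit is the idea behind the arguments of Dobrushin [Do] and Sznitman [Sz]. Getting the limit from the estimate that gives existence is in the spirit of Tanaka's method (see [CD]). Exponentially weighted norms go back to Bielecki. Distances integrated over $x$ appear in [KM], and row and column bounds like (1) are central in [JPS].

## 2. Transport on the circle

Let $E=C([0,T]\times\mathbb T)$. For fields $v\in E$ and paths $\sigma,\tau\in C([0,T];\mathcal P)$ put
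$$|v|_*=\sup_{t,u}e^{-3t}|v(t,u)|,\qquad \mathsf d(\sigma,\tau)=\sup_t e^{-3t}d_1(\sigma_t,\tau_t).$$
Then $E$ is a separable Banach space. Let $F\subset E$ be the closed set of fields that are 1-Lipschitz in $u$.

A path $\sigma$ generates the field $H\sigma(t,u)=\int D(z-u)\,\sigma_t(dz)$. The assumptions on $D$ give
$$H\sigma\in F,\qquad |H\sigma|_*\le1,\qquad |H\sigma-H\tau|_*\le\mathsf d(\sigma,\tau). \tag{4}$$

A field $v\in F$ has a flow $\Phi^v_t$ from time $0$ to time $t$. This map and its inverse are $e^t$-Lipschitz. For $\alpha\in\mathcal P$ we write $\Phi^v\alpha$ for the path of image measures $t\mapsto(\Phi^v_t)_\#\alpha$.

**Lemma 1.** *Let $v\in F$ and $\alpha\in\mathcal P$. Let $Y$ be a random curve in $\mathbb T$ with $\dot Y_t=\tilde v(t,Y_t)$, where $\tilde v\in E$ may also be random. If $\sigma_t$ is the law of $Y_t$, then*
$$\mathsf d(\sigma,\Phi^v\alpha)\le d_1(\sigma_0,\alpha)+\tfrac12\,\mathbb E\,|\tilde v-v|_* . \tag{5}$$

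*Proof.* Lift the curves to $\mathbb R$ and put $r(t)=|Y_t-\Phi^v_t(Y_0)|$. Then $r(0)=0$ and $r'\le r+e^{3t}|\tilde v-v|_*$ almost everywhere. Hence
$$r(t)\le|\tilde v-v|_*\int_0^te^{t-s}e^{3s}\,ds\le\tfrac12e^{3t}|\tilde v-v|_*.$$
For 1-Lipschitz $f$ it follows that
$$\mathbb Ef(Y_t)-\int f\circ\Phi^v_t\,d\alpha\le\mathbb E\,r(t)+\int f\circ\Phi^v_t\,d(\sigma_0-\alpha)\le\tfrac12e^{3t}\,\mathbb E|\tilde v-v|_*+e^td_1(\sigma_0,\alpha).$$
Multiply by $e^{-3t}$ and take the supremum over $f$ and $t$. ∎

A path $\sigma$ is a weak solution of $\partial_t\sigma+\partial_u(v\sigma)=0$ with initial value $\alpha$ if, for all $t$ and all $\varphi\in C^1([0,T]\times\mathbb T)$,
$$\int\varphi(t,\cdot)\,d\sigma_t-\int\varphi(0,\cdot)\,d\alpha=\int_0^t\!\!\int(\partial_s\varphi+v\,\partial_u\varphi)\,d\sigma_s\,ds. \tag{6}$$
By a cutoff in time, this is equivalent to the formulation in [GK, Definition 2.1]. The next fact is the textbook method of characteristics (see [AGS, §8.1]). We include its proof for completeness.

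**Lemma 2.** *For $v\in F$, the only solution of (6) is $\Phi^v\alpha$.*

*Proof.* The path $\Phi^v\alpha$ is a solution by the chain rule. Now let $\sigma$ be any solution, and fix $t$ and $f\in C^1(\mathbb T)$. Let $b\in F$ be a mollification of $v$ in the variable $u$. The function $\varphi(s,\cdot)=f\circ\Phi^b_t\circ(\Phi^b_s)^{-1}$ is $C^1$, and it satisfies $\partial_s\varphi+b\,\partial_u\varphi=0$ and $|\partial_u\varphi|\le e^T\|f'\|_\infty$. So (6) gives
$$\Big|\int f\,d\sigma_t-\int f\circ\Phi^b_t\,d\alpha\Big|\le Te^T\|f'\|_\infty\|v-b\|_\infty .$$
The second integral does not depend on $\sigma$, and the right side can be made arbitrarily small. Thus any two solutions agree. ∎

## 3. Well-posedness: proof of (a)

We work in $L^1(\Omega;E)$, with norm $\|f\|=\int|f^x|_*\,dm(x)$. An admissible operator $B$ acts on this space by the same integral formula as on scalar functions. Since $|Bf|_*\le B(|f|_*)$, condition (1) gives
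$$\|Bf\|\le\|f\|. \tag{7}$$
Since $B1\le1$, the operator also preserves the closed subset $L^1(\Omega;F)$ of $F$-valued functions.

For $V\in L^1(\Omega;F)$ define
$$\nu[V]^x=\Phi^{V^x}\nu^x_0,\qquad \Gamma V=A\,H\nu[V]\in L^1(\Omega;F),$$
where $H$ is applied for each $x$ separately. Lemma 1 with a deterministic $\tilde v\in F$ gives
$$\mathsf d(\Phi^{\tilde v}\beta,\Phi^v\alpha)\le d_1(\beta,\alpha)+\tfrac12|\tilde v-v|_*.$$
In particular $(v,\alpha)\mapsto\Phi^v\alpha$ is continuous, so $\nu[V]$ is measurable. Combining this inequality with (4) and (7) yields
$$\|\Gamma\tilde V-\Gamma V\|\le\tfrac12\|\tilde V-V\|.$$
Hence $\Gamma$ has exactly one fixed point.

The field in (2) is $AH\nu$. By Lemma 2, $\nu$ solves (2) if and only if $\nu=\nu[AH\nu]$. This holds if and only if $\nu=\nu[V]$ for a fixed point $V$ of $\Gamma$. Existence and uniqueness follow.

The inverse flow is Lipschitz, so it maps Lebesgue-null sets to null sets. Thus $\nu^x_t$ has a density whenever $\nu^x_0$ does. A jointly measurable version is $\rho(t,u,x)=\limsup_{k\to\infty}k\,\nu^x_t([u,u+1/k))$, set to $0$ where this is infinite. ∎

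## 4. Convergence: proof of (b)

Let $\nu$ be the solution of (2), and put $h=H\nu$ and $V=Ah$. The function $h\in L^1(\Omega;E)$ does not depend on the network.

**Proposition 3.** *Let $\mu$ be given by (3), for any admissible kernel $W$ and any initial phases. Put*
$$\Delta=\int\mathsf d(\mu^x,\nu^x)\,dm(x),\qquad\Delta_0=\int d_1(\mu^x_0,\nu^x_0)\,dm(x).$$
*Then*
$$\Delta\le2\Delta_0+\|W_N-W_n\|_{L^1}+\|W_n-W\|_{L^1}+\|(A_W-A)h\|. \tag{8}$$

*Proof.* For $y\in\Omega^N_j$ put $U^y_t=u_j(t)$ and $g^y(t,u)=D(u_j(t)-u)$. Define
$$\tilde V=A_{W_N}g,\qquad Z=A_{W_n}g.$$
The network equation says exactly that $\dot U^y_t=\tilde V^y(t,U^y_t)$. Moreover, $\mu^x_t$ is the law of $U^y_t$ when $y$ is drawn uniformly from the $n$-cell $Q(x)$ containing $x$. In particular $H\mu=P_ng$. Since $W_n$ is constant on products of $n$-cells, $Z$ is constant on $n$-cells and $Z=A_{W_n}H\mu$.

Fix $x$, and apply Lemma 1 with $v=V^x$, $\alpha=\nu_0^x$, $Y=U^y$ and $\tilde v=\tilde V^y$, for $y$ uniform in $Q(x)$. As $Z^y=Z^x$, we obtain
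$$\mathsf d(\mu^x,\nu^x)\le d_1(\mu^x_0,\nu^x_0)+\frac n2\int_{Q(x)}|\tilde V^y-Z^y|_*\,dm(y)+\frac12|Z^x-V^x|_* .$$
Integrating over $x$ gives
$$2\Delta\le2\Delta_0+\|\tilde V-Z\|+\|Z-V\|. \tag{9}$$

For any signed kernel $J\in L^1(\Omega^2)$, we have $\|A_Jf\|\le\|J\|_{L^1}$ whenever $|f^y|_*\le1$ for all $y$. This applies to both $g$ and $h$. Hence $\|\tilde V-Z\|\le\|W_N-W_n\|_{L^1}$. Next,
$$Z-V=A_{W_n}(H\mu-H\nu)+A_{W_n-W}\,h+(A_W-A)h.$$
The first term has norm at most $\Delta$, by (7) and (4). The second has norm at most $\|W_n-W\|_{L^1}$. Insert these bounds into (9) and subtract $\Delta\le\pi$ from both sides. ∎

It remains to see that the right side of (8) is small. Identify $\mathbb T$ with $[0,2\pi)$, and consider the distribution functions
$$R(s,x)=\nu^x_0([0,s]),\qquad R_{n,M}(s,x)=\mu^x_0([0,s]).$$
Integration by parts gives $d_1(\alpha,\beta)\le\int_0^{2\pi}|\alpha([0,s])-\beta([0,s])|\,ds$. Therefore, with $P_n$ acting in $x$,
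$$\Delta_0\le\|R_{n,M}-P_nR\|_{L^1}+\|P_nR-R\|_{L^1}. \tag{10}$$

If linear contractions converge to a bounded operator on a set with dense span, they converge to it everywhere. Functions of product form have dense span in $L^1(\Omega;E)$, in $L^1(\Omega^2)$ and in $L^1([0,2\pi)\times\Omega)$. So the hypothesis on $W^K$ and condition (P) give
$$\|(A_{W^K}-A)h\|\xrightarrow[K\to\infty]{}0,\qquad\|W_n-W\|_{L^1}\xrightarrow[n\to\infty]{}0,\qquad\|P_nR-R\|_{L^1}\xrightarrow[n\to\infty]{}0,$$
where the middle limit holds for each fixed $W\in L^1(\Omega^2)$.

Let $\delta=e^{-3T}\varepsilon/8$.

1. Choose $K_1$ so that the first quantity is less than $\delta$ for all $K\ge K_1$.
2. Given $K\ge K_1$, put $W=W^K$. Choose $N_1$ so that the other two quantities are less than $\delta$ for all $n\ge N_1$. Then also $\|W_{nM}-W_n\|_{L^1}<2\delta$ for all $n\ge N_1$ and all $M$.
3. Fix $n\ge N_1$. On each of the $n$ cells, $R_{n,M}$ is the empirical distribution function of the first $M$ terms of an i.i.d. sequence with distribution function $P_nR$. By the Glivenko–Cantelli theorem, almost surely $\|R_{n,M}-P_nR\|_{L^1}<\delta$ for all large $M$.

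For such $M$, (8) and (10) give $\Delta<4\delta+2\delta+\delta+\delta=8\delta$. Hence
$$\int\sup_{t\le T}d_1(\mu^x_t,\nu^x_t)\,dm(x)\le e^{3T}\Delta<\varepsilon .$$
This completes the proof of the Theorem. ∎

## 5. The theorem of Gkogkas and Kuehn

### The approximating kernels

Let $A$ be admissible. Let $S_K=A_{s_K}$ for admissible kernels $s_K$, and suppose that $S_Kf\to f$ in $L^1$ for every $f\in L^1$. The operator $S_KAS_K$ is admissible, and by Tonelli's theorem it has the kernel
$$W^K(x,z)=\iint s_K(x,y)\,s_K(y',z)\,a_y(dy')\,dm(y).$$
Since $S_K$ and $A$ are contractions of $L^1$,
$$\|S_KAS_Kf-Af\|_{L^1}\le\|S_Kf-f\|_{L^1}+\|S_KAf-Af\|_{L^1}\to0.$$
So these $W^K$ satisfy the hypothesis of the Theorem.

In [GK], $s_K(x,y)=k_K(x-y)$. Here the $k_K\ge0$ have integral 1, and their mass outside any neighbourhood of $0$ tends to zero. These kernels are admissible by invariance of Haar measure. By continuity of translation in $L^1$,
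$$\|S_Kf-f\|_{L^1}\le\int k_K(y)\,\|f(\cdot-y)-f\|_{L^1}\,dm(y)\to0.$$
The Theorem therefore applies. Since $d_{BL}\le d_1$, **this proves [GK, Theorem 5.1].** ∎

One can instead take $S_K=P_K$, which needs no group. Every atomless standard probability space has nested partitions satisfying (P), obtained by transporting the equal subintervals of $[0,1]$ by an isomorphism. So every admissible operator on such a space arises as a mean-field limit. This includes the spherical graphop of [GK, Example 5.4], whose vertex space $\mathbb S^2$ is not a topological group.

### The two implicit points are necessary

Both can be seen at time $0$ in the setting of [GK]. We use the function $\psi(u)=(1+\cos u)/2$, which is an allowed test function for $d_{BL}$.

**Condition (P).** Let $f:\Omega\to[-1,1]$ be continuous, and take $\rho^0(u,x)=(1+f(x)\cos u)/2\pi$. Then $\int\psi\,d\nu^x_0=\frac12+\frac14f(x)$, whereas $\int\psi\,d\mu^x_0$ is constant on $n$-cells. Every function $c$ that is constant on $n$-cells satisfies $\|f-P_nf\|_{L^1}\le2\|f-c\|_{L^1}$. Hence, for all initial phases,
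$$\int d_{BL}(\mu^x_0,\nu^x_0)\,dm\ge\tfrac18\|f-P_nf\|_{L^1}.$$
The conclusion of [GK, Theorem 5.1] thus forces $P_nf\to f$ for every continuous $f$, and (P) follows by density. So we cover every system of partitions for which that theorem is true. Condition (P) is not automatic: it fails for partitions of $\mathbb T^2$ into vertical strips.

**The threshold for $M$.** Let $\rho^0$ be uniform and let all samples be independent. For any $n$ and $M$, there is positive probability that all $N$ initial phases satisfy $\cos u>\frac12$. On that event, testing with $\psi$ shows that the error exceeds $\frac14$. So no threshold independent of the sample can work almost surely.

A deterministic threshold does work in expectation. The only random term in the bound given by (8) and (10) is $\|R_{n,M}-P_nR\|_{L^1}$. Its mean is at most $\pi/\sqrt M$, because each $R_{n,M}(s,x)$ has mean $P_nR(s,x)$ and variance at most $1/(4M)$. With $K$, $n$ and $\delta$ as in Section 4, the expected error is therefore less than $\varepsilon$ for all $M\ge(\pi/\delta)^2$.
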